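\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\def\ZZ{{\mathbf Z}}
\def\QQ{{\mathbf Q}}
\def\RR{{\mathbf R}}
\def\CC{{\mathbf C}}
\def\FF{{\mathbf F}}
\def\AA{{\mathbf A}}
\def\PP{{\mathbf P}}
\def\GG{{\mathbf G}}
\def\cC{{\mathcal C}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cX{{\mathcal X}}
\def\fg{{\mathfrak g}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{notn}[lem]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
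\numberwithin{equation}{section}

\begin{document}
\title{Rational points and zero-cycles on Brill--Noether varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine what remains of the Brill--Noether existence theorem over
a field that is not algebraically closed. The index of the variety
$W^r_d$ of the generic pointed curve of genus $g$ is shown to be the
greatest common divisor of the dimensions of the irreducible
representations of $S_g$ whose diagrams contain the Brill--Noether
rectangle. We then construct pointed curves of every genus over $\QQ$
whose Brill--Noether varieties are obstructed at exactly the same
primes, and have no rational points beyond the cases forced by
Riemann--Roch. In particular, over every number field and every
$p$-adic field there are curves of genus $g$ with a rational point and
gonality $g$.
\end{abstract}

\maketitle
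\tableofcontents

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g\geq 2$ over a field
$K$, with a rational point $P$. After extending $K$, the existence
theorem of Kempf and Kleiman--Laksov \cite{kempf,k-l} supplies a map
$C\to\PP^1$ of degree at most $\lfloor (g+3)/2\rfloor$. Over $K$ itself,
Riemann--Roch offers only the series $|\omega_C(-(g-2)P)|$, of degree
$g$; see \cite{poonen}. Which of these bounds is the right one over $K$,
and how large an extension is needed to get from one to the other?
Lieblich and Osserman \cite{l-o} found real curves none of whose pencils
of minimal degree is real, and used Schubert calculus to study real and
$p$-adic linear series in the cases where there are finitely many.
Faber, Grantham and Howe \cite{f-g-h} ask whether gonality $g$ is
attained over finite fields. For number fields, our results give the
following answer.

\begin{cor}\label{cor:pencils}
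For every $g\geq 2$ there is a smooth projective curve $C$ of genus $g$
over $\QQ$, with a rational point, such that
\begin{enumerate}
\item the gonality of $C$ over $\QQ$ is $g$;
\item if $C$ has a map of degree $d<g$ to $\PP^1$ over a number field
$L$, then $[L:\QQ]$ is divisible by
$$\frac{\lcm(1,2,\dots,g)}{\lcm(1,2,\dots,d)}.$$
\end{enumerate}
\end{cor}

By the prime number theorem the last quantity is $e^{g-d+o(g)}$. Thus,
lowering the gonality by a fixed proportion takes an extension of degree
exponential in $g$.

These divisibilities come from a formula that holds for linear series
of every dimension. The \emph{index} $\ind(W)$ of a variety $W$ over a
field is the greatest common divisor of the degrees of its closed
points; we set $\ind(\emptyset)=0$. Write $W^r_d(C)\subseteq\Pic^d(C)$
for the locus of line bundles with at least $r+1$ independent sections,
and assume $g-d+r\geq 0$. For a partition $\mu$ of $g$, let $f^\mu$ be
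the number of standard Young tableaux of shape $\mu$, which is the
dimension of the corresponding irreducible representation of $S_g$. Put
$$N(g,r,d)=\gcd\{f^\mu : |\mu|=g,\ \mu\text{ contains the }
(r+1)\times(g-d+r)\text{ rectangle}\}.$$
This is nonzero exactly when the Brill--Noether number
$\rho=g-(r+1)(g-d+r)$ is nonnegative. Our main theorem is an arithmetic
form of the existence theorem, together with its converse.

\begin{thm}\label{thm:index}
Let $g\geq 2$.
\begin{enumerate}
\item If $C$ is a smooth projective curve of genus $g$ with a rational
point over any field, then $W^r_d(C)$ has a zero-cycle of degree
$N(g,r,d)$.
\item If $C$ is the generic pointed curve, over the function field of
$\cM_{g,1}$ over $\CC$, then
$$\ind W^r_d(C)=N(g,r,d).$$
\end{enumerate}
\end{thm}

For example, the curves $W^1_4$, $W^1_5$ and $W^1_6$ in genus $5$, $7$
and $9$ have index $5$, $7$ and $42$. We in fact allow ramification
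conditions at the marked point and cycles of any dimension; see Theorem
\ref{thm:general}.

Part (1) follows directly from the determinantal formula, and the
partitions containing the rectangle are familiar from Pragacz's work on
classes supported on degeneracy loci \cite{pragacz}. The substance of
the theorem is (2). When $\rho=0$, the number $N(g,r,d)$ is
Castelnuovo's, and (2) is the irreducibility theorem of Eisenbud and
Harris \cite{e-h87}. When $\rho>0$, the strong Franchetta theorem
\cite{mestrano,schroer} describes the \emph{rational} points of the
Picard scheme of the generic curve, but it does not control closed points
of higher degree on $W^r_d$. We know of no earlier computation of the
index in this range.

Since $\cM_{g,1}$ is not unirational for large $g$, one cannot simply
specialize the generic curve to a number field by Hilbert
irreducibility. Nevertheless, every prime obstruction in Theorem
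\ref{thm:index} already occurs over $\QQ$. Call $(r,d)$
\emph{nontrivial} if $r\geq 1$ and $g-d+r\geq 2$. In the other cases
with $\rho\geq 0$, the variety $W^r_d(C)$ contains one of the rational
points $\cO(dP)$ and $\omega_C(-(2g-2-d)P)$.

\begin{thm}\label{thm:arithmetic}
Let $g\geq 2$, and let $K$ be a number field or a nonarchimedean local
field. There is a smooth projective curve $C$ of genus $g$ over $K$,
with a rational point, such that $W^r_d(C)(K)=\emptyset$ for every
nontrivial $(r,d)$.

If $K$ is a number field, $C$ can be chosen so that in addition, for all
$r$ and $d$, the index of $W^r_d(C)$ has the same prime divisors as
$N(g,r,d)$.
\end{thm}

Both theorems rest on degenerations whose pieces are permuted or rotated
by the Galois group, as in \cite{l-o}. For Theorem \ref{thm:index} we
specialize to a rational curve with $g$ conjugate cusps, the twisted form
of the curves of \cite{e-h83}. The family of Jacobians of these curves is
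an open subset of the Calogero--Moser space, and so has a second
projection, which Wilson \cite{wilson} showed to have fibers made of
affine spaces. Our key observation is that every Brill--Noether locus is
a union of components of these fibers. A general lemma, proved in
\S\ref{sec:lemma}, then moves an arbitrary multisection to the fiber over
the origin, whose components have degrees $f^\mu$. This is done in
\S\ref{sec:index}.

In \S\ref{sec:arithmetic} we turn to Theorem \ref{thm:arithmetic}. We
use curves on an elliptic ruled surface, introduced by Farkas and Tarasca
\cite{f-t} following Treibich \cite{treibich}, and prescribe their Newton
polygons at several primes. They then reduce to chains of cyclic covers
of an elliptic curve. Along such a chain, a Galois-invariant limit linear
series can gain at most one rim hook on each component, and Macdonald's
description of the $f^\mu$ prime to a given $\ell$ finishes the argument.
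Rim hooks have appeared in a similar role for cyclic and real symmetries
of the Wronski map, in work of Purbhoo \cite{purbhoo} and
Levinson--Purbhoo \cite{l-p}.

\section{A generation lemma}\label{sec:lemma}

We begin with the statement about cycles that drives the proof of
Theorem \ref{thm:index}. Chow groups have integer coefficients
throughout.

\begin{lem}\label{lem:generation}
Let $\tau:Y\to\AA^n$ be a morphism of schemes of finite type over $\CC$.
Suppose that the following conditions hold.
\begin{enumerate}
\item For every point $t$ of $\AA^n$, closed or not, the reduced fiber
$Y_t$ is a disjoint union of open subsets of $n$-dimensional affine
spaces over finite extensions of the residue field of $t$.
\item The group $\GG_m$ acts on $Y$, and linearly with positive weights
on $\AA^n$, and $\tau$ is equivariant.
\end{enumerate}
Then $\CH_n(Y)$ is generated by the irreducible components of the fiber
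$Y_0$ over the origin.
\end{lem}

\begin{proof}
By the localization sequence, it is enough to show that
$\CH_n(Y\smallsetminus Y_0)=0$. Let $Z\subseteq Y\smallsetminus Y_0$ be a
subvariety of dimension $n$, and let $t$ be the image of its generic
point. We use induction on the dimension $e$ of the closure of $t$.

If $e>0$, then $Z_t$ has dimension $n-e<n$, so by (1) it is rationally
equivalent to zero on $Y_t$. Take the closures of the subvarieties
occurring in this equivalence. This makes $Z$ equivalent to a cycle lying
over a proper closed subset of $\overline{\{t\}}$, and induction applies.

If $e=0$, then $t$ is a nonzero closed point. Because the weights are
positive, its orbit map $\GG_m\to\AA^n\smallsetminus\{0\}$ is finite. The
action map $\GG_m\times Y_t\to Y\smallsetminus Y_0$ is a base change of
the orbit map, hence also finite. Now $Z$ is the pushforward of
$\{1\}\times Z$, which is a principal divisor on $\GG_m\times Z$.
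\end{proof}

We also record the standard behavior of degrees under specialization.

\begin{lem}\label{lem:specialize}
Let $R$ be a regular local ring with fraction field $K$ and residue
field $k$. Let $W$ be a proper $R$-scheme and $\theta$ a line bundle on
$W$. For every $n$-cycle $Z$ on $W_K$ there is an $n$-cycle $Z_0$ on
$W_k$ with $Z_0\cdot\theta^n=Z\cdot\theta^n$. In particular, the index of
a proper scheme is unchanged by a finitely generated purely
transcendental extension of the base field.
\end{lem}

\begin{proof}
If $R$ is a discrete valuation ring, the closure of a subvariety of $W_K$
is flat over $R$, and we take its special fiber. In general, specialize
successively along a regular system of parameters. For the last
assertion, apply this to the local ring of affine space at the origin.
\end{proof}

\section{The generic index by specialization}\label{sec:index}

In this section we prove Theorem \ref{thm:index}. We first recall the
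pointed Brill--Noether loci, then describe them on cuspidal curves, and
finally apply Lemma \ref{lem:generation}.

\subsection{Definitions}

A \emph{pointed curve} is a geometrically integral projective curve $C$
with a smooth rational point $P$; its genus $g$ is the arithmetic genus.
Let $\bar J$ be the projective scheme of torsion-free rank one sheaves on
$C$ with Euler characteristic $0$. It exists in families and carries a
universal sheaf \cite{a-k}. The inverse of the determinant of cohomology
of the universal sheaf is the theta line bundle $\theta$. For smooth $C$
we have $\bar J=\Pic^{g-1}(C)$.

We identify partitions with their Young diagrams, and write $\lambda'$
for the conjugate of $\lambda$. The following notation is as in
\cite{pflueger}.

\begin{defn}
For $L\in\bar J$, let $s_i$ be the least integer $s$ with
$h^0(L(sP))=i$, for $i\geq 1$. The numbers $\lambda_i(L)=i-s_i$ form a
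partition $\lambda(L)$. For any partition $\lambda$, set
$$W^\lambda(C)=\{L\in\bar J:\lambda(L)\supseteq\lambda\}.$$
\end{defn}

This locus is closed, being defined by the conditions
$h^0(L((i-\lambda_i)P))\geq i$. If $\lambda$ is the rectangle with $r+1$
rows and $g-d+r$ columns, then twisting by $(d-g+1)P$ identifies
$W^\lambda(C)$ with $W^r_d(C)$.

\begin{notn}
For $m\geq 0$, put
$N_m(\lambda)=\gcd\{f^\mu:|\mu|=m,\ \mu\supseteq\lambda\}$, which is $0$
if $m<|\lambda|$.
\end{notn}

\begin{prop}\label{prop:existence}
Let $C$ be a smooth pointed curve of genus $g$ over any field, and $\mu$
a partition of $m\leq g$. Then $W^\mu(C)$ supports a cycle of dimension
$g-m$ that is numerically equivalent to $f^\mu\theta^m/m!$. In
particular, $\ind W^\lambda(C)$ divides $N_g(\lambda)$ for every
$\lambda$.
\end{prop}

\begin{proof}
Let $\cL$ be the Poincar\'e bundle normalized along $P$, and $\pi$ the
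projection to the Jacobian. Choose an effective divisor $D$ of large
degree disjoint from $P$. The bundles
$A_i=\pi_*\cL(D+(i-\mu_i)P)$ form a flag, with compatible maps to
$B=\pi_*(\cL(D)|_D)$, and $W^\mu$ is the locus where $A_i\to B$ has
kernel of dimension at least $i$ for each $i$. By the Kempf--Laksov
formula \cite[Theorem 14.3]{fulton}, valid over any field, this locus
supports a cycle with class $\det\big(c_{\mu_i+j-i}(B-A_i)\big)$.
Numerically $c(B-A_i)=e^\theta$ \cite{k-l}, and
$\det\big(1/(\mu_i+j-i)!\big)=f^\mu/m!$. For the last assertion take
$m=g$, and use $\theta^g=g!$ and the inclusion
$W^\mu\subseteq W^\lambda$ for $\mu\supseteq\lambda$.
\end{proof}

\subsection{Cuspidal curves}

Let $k$ be a field of characteristic $0$, and let $F\in k[z]$ be monic
and squarefree of degree $g$, with roots $z_1,\dots,z_g\in\bar k$. Let
$C_F$ be the rational curve with a cusp at each $z_i$, pointed at
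$P=\infty$. Its affine part is $\Spec\{f\in k[z]: F\mid f'\}$.

Let $\Pi$ be the Weil restriction of $\PP^1$ from $k[z]/(F)$ to $k$. A
geometric point of $\Pi$ is a tuple
$\alpha=(\alpha_1,\dots,\alpha_g)\in(\PP^1)^g$, to which we attach
$$M(\alpha)=\{f\in\bar k[z]: f'(z_i)+\alpha_if(z_i)=0\text{ for all }i\}.$$
For $\alpha_i=\infty$ the condition is read as $f(z_i)=0$. The same
conditions define a subsheaf $L_\alpha$ of the pushforward of
$\cO_{\PP^1}((g-1)P)$ to $C_F$, and these sheaves give a morphism
$\Pi\to\bar J$.

This morphism is bijective on geometric points. Indeed, a torsion-free
rank one sheaf on $C_F$ is uniquely the pushforward of a line bundle
from a partial normalization. The cusps that are normalized are those
with $\alpha_i=\infty$, and the remaining $\alpha_i$ are the gluing data
of the line bundle. As we are in characteristic $0$, every subvariety of
$\bar J$ is therefore the birational image of a subvariety of $\Pi$. So
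for computing degrees we may, and will, regard $W^\lambda(C_F)$ as a
closed subset of $\Pi$. The cohomology of $L_\alpha$ is computed by the
map from polynomials of degree less than $g$ to the $g$ conditions. Hence
$\theta$ pulls back to $\xi_1+\dots+\xi_g$, where $\xi_i$ is the class of
the divisor $\alpha_i=\infty$.

The space $H^0(L_\alpha(sP))$ consists of the elements of $M(\alpha)$ of
degree at most $g-1+s$. If $\lambda=\lambda(L_\alpha)$, the degrees
occurring in $M(\alpha)$ are thus the numbers $g-1+i-\lambda_i$.
Equivalently, the nonnegative integers that do not occur are
\begin{equation}\label{eq:gaps}
g-j+\lambda'_j,\qquad j=1,\dots,g.
\end{equation}

Suppose that $F=F_1F_2$ and that $\alpha_i=\infty$ at the roots of $F_2$.
Then $M(\alpha)$ is $F_2$ times a space of the same kind for $F_1$, and
the two spaces give the same partition. Consequently
\begin{equation}\label{eq:boundary}
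W^\lambda(C_F)\cap\{\alpha_i=\infty\text{ at the roots of }F_2\}
\ \cong\ W^\lambda(C_{F_1}).
\end{equation}

When all $\alpha_i$ are finite, we view $\alpha$ as an element of
$\bar k[z]/(F)$. Define operators on the polynomials of degree less than
$g$ by
$$Xf=-(f'+\alpha f)\bmod F,\qquad Zf=zf\bmod F,$$
and set $\tau(x)=\det(x-X)$. The next lemma is a case of the formula for
the order of a tau function \cite{s-w}.

\begin{lem}\label{lem:tau}
We have $\ord_{x=0}\tau=|\lambda(L_\alpha)|$.
\end{lem}

\begin{proof}
Write $\ell_i(f)=f'(z_i)+\alpha_if(z_i)$, and consider the power series
$$\phi_i(x)=\sum_{n\geq0}\ell_i(z^n)\frac{x^n}{n!}=(x+\alpha_i)e^{z_ix}.$$
An integer $n$ is the order at $0$ of an element of their span exactly
when the rank of $(\ell_1,\dots,\ell_g)$ on polynomials of degree at most
$n$ exceeds the rank in degree less than $n$. These are the integers
\eqref{eq:gaps}. The Wronskian of the $\phi_i$ therefore has order
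$|\lambda(L_\alpha)|$ at $0$. On the other hand, for $0\leq j<g$ the
derivative $\phi_i^{(j)}$ is $e^{z_ix}$ times the value of $(x-X)z^j$ at
$z_i$. So the Wronskian is the product of $\tau(x)$, a Vandermonde
determinant, and $e^{x\sum z_i}$.
\end{proof}

\begin{notn}
Let $K_g=\CC(c_1,\dots,c_g)$. The \emph{generic cuspidal curve} is $C_F$
over $K_g$, where $F=z^g+c_1z^{g-1}+\dots+c_g$.
\end{notn}

We will need one point on the generic cuspidal curve for each partition
of $g$. The construction is the usual passage between spaces of
polynomials and differential operators, as in \cite{wilson}.

\begin{lem}\label{lem:points}
Let $C_F$ be the generic cuspidal curve and $\mu$ a partition of $g$.
There is a closed point $w_\mu\in\Pi$ of degree $f^\mu$, with all
coordinates finite, whose partition is $\mu$.
\end{lem}

\begin{proof}
The $g$-dimensional spaces $U$ of polynomials whose nonzero elements have
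degrees $g-j+\mu'_j$, for $1\leq j\leq g$, form a Schubert cell
isomorphic to $\AA^g$. Taking the monic Wronskian gives a finite map of
degree $f^\mu$ from this cell to the space of monic polynomials of degree
$g$ \cite{e-h83,l-p}. Since the cell is irreducible, there are $f^\mu$
such spaces over $\bar K_g$ with Wronskian $F$, and they form one Galois
orbit. It suffices to map this orbit injectively and equivariantly to the
set of finite $\alpha$ with partition $\mu$.

Given $U$, choose a basis $u_1,\dots,u_g$ with Wronskian $F$, and put
$$D_Uf=\Wr(u_1,\dots,u_g,f)=\sum_{j=0}^gp_j(z)f^{(j)}.$$
Then $p_g=F$ and $\ker D_U=U$. If $\deg f$ does not occur in $U$, then
$\deg D_Uf=\deg f$. Hence $D_U$ does not raise degrees, so that
$\deg p_j\leq j$. Also, the image of $D_U$ on polynomials has codimension
$g$, and the degrees missing from it are those occurring in $U$.

As $z_i$ is a simple root of $F$, the orders of vanishing of $U$ at $z_i$
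are $0,1,\dots,g-2,g$. Modulo $U$, a power series $f$ at $z_i$ is thus a
multiple of $(z-z_i)^{g-1}$ plus a series of order at least $g+1$. The
operator $D_U$ takes $(z-z_i)^{g-1}$ to a unit, and takes series of order
at least $g+1$ to series of order at least $2$. So there is a unique
finite $\alpha_i$ such that
\begin{equation}\label{eq:local}
(D_Uf)'(z_i)+\alpha_i(D_Uf)(z_i)=0\quad\text{for every power series }f.
\end{equation}
Comparing codimensions, the image of $D_U$ on polynomials is $M(\alpha)$.
By \eqref{eq:gaps}, the partition of $\alpha$ is $\mu$.

The map $U\mapsto\alpha$ is clearly equivariant. To see that it is
injective, let $p(x,z)=\sum_jp_j(z)x^j$. Applying \eqref{eq:local} to
$f=e^{x(z-z_i)}$ gives
$$\partial_zp+(x+\alpha)p\equiv0\pmod F.$$
If two spaces yield the same $\alpha$, the difference of their
polynomials $p$ has degree less than $g$ in $z$ and is killed by $x-X$.
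This operator is invertible over $\bar K_g(x)$. The two operators $D_U$
therefore agree, and so do their kernels.
\end{proof}

\subsection{Calogero--Moser spaces}

The Calogero--Moser space $\cC_n$ is the variety of conjugacy classes of
pairs $(X,Z)$ of $n\times n$ complex matrices for which $[X,Z]+I$ has
rank one. We use the following results of Wilson \cite{wilson}; they are
collected in \cite[\S\S2.1--2.4, 3.1]{f-g}, where the roles of the two
matrices are exchanged.

\begin{thm}[Wilson]\label{thm:wilson}
The space $\cC_n$ is a smooth affine variety of dimension $2n$.
\begin{enumerate}
\item A class for which $Z$ has distinct eigenvalues is determined by
those eigenvalues and the corresponding diagonal entries of $X$ in an
eigenbasis of $Z$.
\item The reduced locus $\cN_n\subseteq\cC_n$ where $X$ is nilpotent is a
disjoint union of copies of $\AA^n$, one for each partition of $n$. The
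action $(X,Z)\mapsto(s^{-1}X,sZ)$ of $\GG_m$ contracts each copy to a
point.
\item Let $t_1,\dots,t_e$ be distinct. The reduced locus where $X$ has
characteristic polynomial $\prod_j(x-t_j)^{n_j}$ is isomorphic to
$\prod_j\cN_{n_j}$. The isomorphism sends $(X,Z)$ to the diagonal blocks
$(X_{jj}-t_j,Z_{jj})$ for the generalized eigenspaces of $X$.
\end{enumerate}
\end{thm}

Let $Y$ be the complex variety of pairs $(F,\alpha)$, where $F$ is monic
and squarefree of degree $g$ and $\alpha\in\CC[z]/(F)$. Let
$Y^\lambda\subseteq Y$ be the closed subset on which
$\lambda(L_\alpha)\supseteq\lambda$. We regard $\tau$ as a morphism from
$Y$ to the space $\AA^g$ of monic polynomials of degree $g$, whose origin
is $x^g$.

For the operators attached to $(F,\alpha)$, the matrix $[X,Z]+I$ kills
the polynomials of degree at most $g-2$. It has trace $g$, so its rank is
one. We thus obtain a morphism $Y\to\cC_g$. In the eigenbasis of $Z$, the
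diagonal entries of $X$ are the $-\alpha_i$, up to constants depending
only on $F$. By Theorem \ref{thm:wilson}(1), our morphism is a bijection
onto the open set where $Z$ has distinct eigenvalues. By Zariski's main
theorem it is an open immersion.

\begin{prop}\label{prop:chow}
The group $\CH_g(Y^\lambda)$ is generated by the closures of the points
$w_\mu$ with $|\mu|=g$ and $\mu\supseteq\lambda$.
\end{prop}

\begin{proof}
We check the hypotheses of Lemma \ref{lem:generation} for
$\tau:Y^\lambda\to\AA^g$. Let $t$ be any point of $\AA^g$, and let $T$ be
the reduced fiber over $t$ of the map $\cC_g\to\AA^g$ given by the
characteristic polynomial of $X$. An algebraic closure of the residue
field of $t$ is abstractly isomorphic to $\CC$, and over it Theorem
\ref{thm:wilson}(3) applies to $T$. Let $\GG_m$ act simultaneously on all
the factors $\cN_{n_j}$. This action is described in terms of the
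generalized eigenspaces of $X$, so it commutes with the Galois group and
descends to $T$. Each connected component of $T$ is then smooth and
affine of dimension $g$, and its coordinate ring is nonnegatively graded
with degree zero part a finite extension of the residue field of $t$.
Such a ring is a polynomial ring. Thus $Y_t$, being open in $T$, is a
disjoint union of open subsets of affine spaces.

By Lemma \ref{lem:tau}, the size $|\lambda(L_\alpha)|$ is constant on
$Y_t$; call it $m$. The closed sets $Y^\mu_t$ with $|\mu|=m$ are then
disjoint and cover $Y_t$. So $\lambda(L_\alpha)$ is locally constant on
$Y_t$, and $Y^\lambda_t$ is a union of connected components of $Y_t$.
This proves hypothesis (1).

For hypothesis (2), let $s\in\GG_m$ send $(F,\alpha)$ to
$(s^{-g}F(sz),\,s\alpha(sz))$. This replaces $M(\alpha)$ by its image
under $f(z)\mapsto f(sz)$, so it preserves $Y^\lambda$. It multiplies the
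roots of $\tau$ by $s$.

It follows that $\CH_g(Y^\lambda)$ is generated by the components of
$Y_0$ that lie in $Y^\lambda$. By Theorem \ref{thm:wilson}(2), the fiber
$Y_0$ has dimension $g$ and at most as many components as there are
partitions of $g$. By Lemma \ref{lem:tau}, the closures of the $w_\mu$
are distinct $g$-dimensional subvarieties of $Y_0$. They are therefore
all of its components.
\end{proof}

\begin{cor}\label{cor:cuspidal}
For the generic cuspidal curve $C_F$ of genus $g$, every closed point of
$W^\lambda(C_F)$ has degree divisible by $N_g(\lambda)$.
\end{cor}

\begin{proof}
We use induction on $g$, the case $g=0$ being clear. First let $w$ be a
closed point with exactly $e\geq1$ infinite coordinates. Over the residue
field of $w$, these coordinates single out a factorization $F=F_1F_2$
with $\deg F_2=e$. The field $K'$ generated by the coefficients of $F_1$
and $F_2$ has degree $\binom ge$ over $K_g$, and is purely transcendental
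over the copy of $K_{g-e}$ generated by the coefficients of $F_1$. By
\eqref{eq:boundary}, Lemma \ref{lem:specialize} and induction, the degree
of $w$ is divisible by $\binom geN_{g-e}(\lambda)$. If $\kappa$ is a
partition of $g-e$ containing $\lambda$, then Pieri's rule gives
$$\binom gef^\kappa=\sum_\mu f^\mu,$$
summed over the $\mu$ obtained by adding a horizontal strip of size $e$
to $\kappa$. All these $\mu$ contain $\lambda$. Hence $N_g(\lambda)$
divides $\binom geN_{g-e}(\lambda)$, and so divides $\deg w$.

The other closed points lie in an open subset of $W^\lambda(C_F)$ which
is the generic fiber of $Y^\lambda$ over the space of polynomials $F$.
The Chow group of zero-cycles of this generic fiber is a quotient of
$\CH_g(Y^\lambda)$. By Proposition \ref{prop:chow}, each such point is
rationally equivalent on $W^\lambda(C_F)$ to an integral combination of
points $w_\mu$ with $\mu\supseteq\lambda$ and points with an infinite
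coordinate. Since $W^\lambda(C_F)$ is proper, rational equivalence
preserves degrees. We conclude by Lemma \ref{lem:points} and the previous
paragraph.
\end{proof}

We can now prove the general form of our main theorem. Theorem
\ref{thm:index} consists of Proposition \ref{prop:existence} and the case
$m=g$ below, applied to a rectangle.

\begin{thm}\label{thm:general}
Let $C$ be the generic pointed curve of genus $g\geq2$ over $\CC$, let
$\lambda$ be a partition, and let $0\leq m\leq g$. As $Z$ ranges over the
cycles of dimension $g-m$ on $W^\lambda(C)$, the numbers
$Z\cdot\theta^{g-m}$ are exactly the multiples of
$$N_m(\lambda)\,\frac{g!}{m!}.$$
\end{thm}

\begin{proof}
All these multiples occur, by Proposition \ref{prop:existence}. For the
converse we specialize to the generic cuspidal curve $C_F$. Since $C_F$
has planar singularities, it deforms over $K_g[[t]]$ to a pointed curve
with smooth generic fiber. That fiber defines a $K_g((t))$-point of the
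Hilbert scheme $H$ of pluricanonically embedded smooth pointed curves,
which is smooth and irreducible, with function field containing that of
$\cM_{g,1}$. Extend scalars to the function field of $H$, apply Lemma
\ref{lem:specialize} to the local ring of $H$ at the image of this point,
extend scalars to $K_g((t))$, and apply the lemma again to $K_g[[t]]$.
This replaces $Z$ by a cycle on $W^\lambda(C_F)\subseteq\Pi$ of the same
$\theta$-degree, which we again call $Z$.

The Galois group of $F$ is $S_g$, so the number
$c=Z\cdot\xi_{m+1}\cdots\xi_g$ does not depend on the ordering of the
roots. As $\xi_i^2=0$, we get
$$Z\cdot\theta^{g-m}=(g-m)!\binom gm\,c=\frac{g!}{m!}\,c.$$
Put $F_1=\prod_{i\leq m}(z-z_i)$. Intersecting $Z$ successively with the
divisors $\alpha_i=\infty$ for $i>m$ yields, by \eqref{eq:boundary}, a
zero-cycle of degree $c$ on $W^\lambda(C_{F_1})$ over the field
$K_m(z_{m+1},\dots,z_g)$. By Lemma \ref{lem:specialize} and Corollary
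\ref{cor:cuspidal}, $N_m(\lambda)$ divides $c$.
\end{proof}

\begin{rem}
Let $I$ be the index of $W^r_d$ for the generic curve of genus $g\geq3$
without a marked point. Then $N(g,r,d)$ divides $I$, by extension of
scalars. Also $I$ divides $(2g-2)N(g,r,d)$, by Theorem
\ref{thm:index}(1) applied at the points of a canonical divisor. So the
two numbers agree away from the primes dividing $2g-2$.
\end{rem}

\section{Linear series over number fields and $p$-adic fields}
\label{sec:arithmetic}

We now prove Theorem \ref{thm:arithmetic} and Corollary
\ref{cor:pencils}. We isolate the combinatorics first.

\subsection{Partitions}

The \emph{content} of the box in row $i$ and column $j$ is $j-i$. Let
$H_\kappa(t)$ be the number of boxes of $\kappa$ with content $t$. Then
$\kappa\subseteq\mu$ if and only if $H_\kappa\leq H_\mu$, and
$H_{\kappa\cup\mu}=\max(H_\kappa,H_\mu)$. If $\kappa$ has at most $g$
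parts, then
\begin{equation}\label{eq:H}
H_\kappa(t)=\#\{i\leq g:\kappa_i-i\geq t\}-\#\{i\leq g:-i\geq t\}.
\end{equation}
Adding a rim hook of size $n$ increases $H_\kappa$ by the indicator
function $1_I$ of a set $I$ of $n$ consecutive integers. This motivates
the following definition.

\begin{defn}
Let $\nu=(\nu_1,\dots,\nu_m)$ be a sequence of positive integers with sum
$g$. A partition is \emph{$\nu$-admissible} if it is contained in the last
term of a sequence of partitions
$\emptyset=\kappa^0,\kappa^1,\dots,\kappa^m$ satisfying
$$H_{\kappa^j}\leq H_{\kappa^{j-1}}+1_{I_j},$$
where each $I_j$ is a set of $\nu_j$ consecutive integers.

For a prime $\ell$, let $\nu(\ell)$ be the nondecreasing sequence in
which $\ell^k$ occurs as often as the $k$th base-$\ell$ digit of $g$.
\end{defn}

We use Macdonald's criterion \cite{macdonald}, which reads as follows.
Let $|\mu|=a\ell^k+b$ with $1\leq a<\ell$ and $0\leq b<\ell^k$. Then
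$\ell\nmid f^\mu$ if and only if the $\ell^k$-core $\kappa$ of $\mu$ has
size $b$ and $\ell\nmid f^\kappa$.

\begin{prop}\label{prop:admissible}
A $(g)$-admissible partition does not contain $(2,2)$. A
$\nu(\ell)$-admissible partition is contained in a partition $\mu$ of $g$
with $\ell\nmid f^\mu$.
\end{prop}

The proof uses a completion lemma. The \emph{residue} of a box is its
content modulo $n$.

\begin{lem}\label{lem:completion}
Let $\kappa\subseteq\lambda$ be partitions with $|\kappa|<n$, and suppose
that $\lambda\smallsetminus\kappa$ has at most $a$ boxes of each residue.
Then $\lambda$ is contained in a partition of $|\kappa|+an$ whose
$n$-core is $\kappa$.
\end{lem}

\begin{proof}
Choose $\mu\supseteq\lambda$ maximal subject to $\mu\smallsetminus\kappa$
having at most $a$ boxes of each residue, and let $a-e_i$ be the number
with residue $i$. It suffices to show that all $e_i$ vanish. Indeed,
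$\mu$ then has the same size and residue counts as the partition obtained
by lengthening the first row of $\kappa$ by $an$. Two such partitions
have the same $n$-core \cite[2.7.41]{j-k}, which here is $\kappa$.

Let $\omega_i(\mu)$ be the number of addable boxes of $\mu$ with residue
$i$, minus the number of removable ones. For a single content $t$, the
corresponding difference is
$\delta_{t,0}+H_\mu(t-1)-2H_\mu(t)+H_\mu(t+1)$. Summing over a residue
class gives
$$\omega_i(\mu)=\omega_i(\kappa)+2e_i-e_{i-1}-e_{i+1}.$$
Suppose that $\max e_i>0$, and let $T\subseteq\ZZ/n$ be a maximal cyclic
interval on which this maximum is attained. We claim that
$\sum_{i\in T}\omega_i(\mu)>0$. Some box with residue in $T$ can then be
added to $\mu$, contradicting maximality.

If $T=\ZZ/n$, the sum is $1$. Otherwise
$\sum_{i\in T}(2e_i-e_{i-1}-e_{i+1})\geq2$, and we need only show that
$\sum_{i\in T}\omega_i(\kappa)\geq-1$. This is clear if
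$\kappa=\emptyset$. In general, the addable and removable boxes of
$\kappa$ alternate in order of content, beginning and ending with addable
boxes of contents $-\kappa'_1$ and $\kappa_1$. The preimage of $T$ in
$\ZZ$ is a union of translates of one interval by multiples of $n$. Each
translate contributes at least $-1$, with equality only if it lies
strictly between $-\kappa'_1$ and $\kappa_1$. There are
$\kappa_1+\kappa'_1-1<n$ integers in that range, so at most one translate
does.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:admissible}]
The first assertion holds because $H_{(2,2)}(0)=2$. For the second we use
induction on $g$. Write $g=a\ell^k+b$ as above, and put $n=\ell^k$, so
that $\nu(\ell)$ ends with $a$ copies of $n$. By induction
$\kappa^{m-a}$ is contained in a partition $\kappa$ of $b$ with
$\ell\nmid f^\kappa$. Then
$$H_{\kappa^m\cup\kappa}\leq H_\kappa+1_{I_{m-a+1}}+\dots+1_{I_m},$$
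and each of these intervals meets each residue class once. Lemma
\ref{lem:completion} gives a partition $\mu\supseteq\kappa^m$ of $g$ with
$n$-core $\kappa$, and Macdonald's criterion shows that
$\ell\nmid f^\mu$.
\end{proof}

\subsection{Chains of cyclic covers}

Let $E$ be an elliptic curve over a principal ideal domain $R$ with
fraction field $K$, and let $\eta\in E(R)$. Write $e_i=i\eta$ and
$\cL=\cO(e_1-e_0)$. The line bundle $\cO(e_0)\otimes\cL^i$ is isomorphic
to $\cO(e_i)$; choose a section $h_i$ of it with divisor $e_i$. Let
$S\to E$ be the $\PP^1$-bundle compactifying the total space of
$\cL^{-1}$, with tautological fiber coordinate $y$. For
$a=(a_0,\dots,a_g)\in K^{g+1}$ with $a_0a_g\neq0$, let
$C_a\subseteq S_K$ be the curve
\begin{equation}\label{eq:curve}
\sum_{i=0}^ga_ih_iy^i=0,
\end{equation}
pointed at the point $P$ over $e_g$ where $y=\infty$. This is the linear
system of \cite[\S2]{f-t}.

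\begin{defn}
Let $v$ be a normalized discrete valuation of $K$, and put
$n_j=\nu_1+\dots+\nu_j$. We say that $a$ has \emph{type $\nu$} at $v$ if
the lower convex hull of the points $(i,v(a_i))$ has its vertices at
$i=n_0,\dots,n_m$, and the slope $\gamma_j$ of its $j$th side has
denominator exactly $\nu_j$.
\end{defn}

Every type occurs, for instance with $\gamma_j=2j+1/\nu_j$. The type is
unchanged by a field extension whose ramification index is prime to all
the $\nu_j$.

\begin{thm}\label{thm:local}
Let $R$ be a discrete valuation ring with perfect residue field $k$, and
let $a$ have type $\nu$. Assume that each $\nu_j$ is invertible in $k$,
and that the image of $\eta$ in $E(k)$ has order greater than $2g^2$,
possibly infinite. Then $C_a$ is a smooth pointed curve of genus $g$, and
$\lambda(L)$ is $\nu$-admissible for every line bundle $L$ of degree
$g-1$ on $C_a$ defined over $K$.
\end{thm}

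We may replace $R$ by the completion of its strict henselization, so that
$k$ is algebraically closed. Let $\varpi$ be a uniformizer and
$e=\lcm(\nu_j)$. Let $R'$ be the ring of integers in the cyclic extension
$K'=K(\varpi^{1/e})$. We prove the theorem after two lemmas.

\begin{lem}\label{lem:model}
The curve $C_a$ has a semistable model $\cX$ over $R'$ whose special
fiber is a chain $C_1\cup\dots\cup C_m$ with the following properties.
\begin{enumerate}
\item The curve $C_j$ is smooth of genus $\nu_j$. It is a cyclic cover of
$E_k$ of degree $\nu_j$, totally ramified at points $Q_j$ and $P_j$ over
$e_{n_{j-1}}$ and $e_{n_j}$, and unramified elsewhere.
\item The point $P_j$ is glued to $Q_{j+1}$, and $P$ specializes to
$P_m$.
\item The Galois group of $K'/K$ acts on $\cX$, and acts on each $C_j$
through the full group of the covering $C_j\to E_k$.
\end{enumerate}
The generic fiber is smooth and geometrically connected of genus $g$.
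\end{lem}

\begin{proof}
Put $y_j=\varpi^{\gamma_j}y$. Degenerate $S$ to a chain of $m$ ruled
surfaces, using the charts with fiber coordinate $y_1$, with fiber
coordinate $y_m^{-1}$, and, for $1\leq j<m$, with fiber coordinates
$$u=y_j^{-1},\qquad w=y_{j+1},\qquad uw=\varpi^{\gamma_{j+1}-\gamma_j}.$$
Let $\cX$ be the closure of $C_a$. In the last chart, divide
\eqref{eq:curve} by $a_{n_j}y^{n_j}$. Each side of the Newton polygon has
no lattice points other than its ends, so the resulting equation has
integral coefficients and reduces to
$$h_{n_j}+c\,h_{n_{j-1}}u^{\nu_j}+c'\,h_{n_{j+1}}w^{\nu_{j+1}}=0,
\qquad c,c'\in k^\times.$$
The two end charts are similar. Thus $C_j$ is given by
$h_{n_j}y_j^{\nu_j}+c\,h_{n_{j-1}}=0$. As $e_{n_{j-1}}\neq e_{n_j}$ in
$E(k)$, this is a smooth cover as in (1), and its genus is $\nu_j$ by
Riemann--Hurwitz.

The only point of the special fiber with $u=w=0$ lies over $e_{n_j}$,
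where $h_{n_j}$ is a local parameter on $E_k$. Hence $\cX$ is \'etale
there over the curve $uw=\varpi^{\gamma_{j+1}-\gamma_j}$. This proves (2)
and the statement about the generic fiber. Finally, a generator of the
Galois group acts trivially on $E_k$ and multiplies $y_j$ by a primitive
$\nu_j$th root of unity.
\end{proof}

\begin{lem}\label{lem:component}
Let $M$ be a line bundle of degree $d\leq2g$ on $C_j$ whose class is
invariant under the covering group. Up to scalars, $M$ has at most one
nonzero section $s$ with
$$\ord_{P_j}s+\ord_{Q_j}s>d-\nu_j,$$
and for such a section the left side equals $d$.
\end{lem}

\begin{proof}
Two distinct effective divisors of degree at most $2g$ supported on
$\{P_j,Q_j\}$ are never linearly equivalent. Otherwise, pushing forward
to $E_k$ would give $n\nu_j\eta=0$ with $0<n\leq2g$.

Let $s$ be as in the statement, with orders $p$ and $q$ at $P_j$ and
$Q_j$. The linear system $|M(-pP_j-qQ_j)|$ is nonempty and has degree
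less than $\nu_j$. The covering group acts on it. Since the group acts
freely on $C_j\smallsetminus\{P_j,Q_j\}$, every invariant member is
supported on $\{P_j,Q_j\}$, so there is at most one. But a cyclic group
of order invertible in $k$ has at least two fixed points on any
projective space of positive dimension. The linear system is therefore a
single invariant divisor, and the divisor of $s$ is supported on
$\{P_j,Q_j\}$. Uniqueness follows from the first paragraph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Put $d=2g-1$ and $V=H^0(L(gP))$. This space has dimension $g$, the
partition $\lambda=\lambda(L)$ has at most $g$ parts, and the orders of
vanishing of $V$ at $P$ are the numbers $g-i+\lambda_i$.

Pass to the minimal desingularization of $\cX$, which inserts chains of
rational curves at the nodes. We use the basic properties of the limit of
$V$ in the sense of Eisenbud and Harris \cite[\S2]{e-h86}; see
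\cite{osserman} for an arbitrary base. For each component $B$ of the
special fiber, $L(gP)$ has a unique extension with degree $d$ on $B$ and
degree $0$ on the other components. Its restriction $M_B$ carries a
$g$-dimensional space of sections $V_B$. Name the two distinguished
points of $B$ as $Q_B$ and $P_B$, in the order of the chain. List the
values of $\ord_{P_B}$ on $V_B$ as $p_1(B)>\dots>p_g(B)$, and the values
of $d-\ord_{Q_B}$ as $q_1(B)>\dots>q_g(B)$. Then
$$q_i(B')\leq p_i(B)\ \text{ if $B'$ follows $B$},\qquad
p_i(C_m)\geq g-i+\lambda_i.$$
On a rational component we have $p_i(B)\leq q_i(B)$, and in any case
$q_i(C_1)\leq 2g-i$.

Set $x^0_i=-i$ and $x^j_i=p_i(C_j)+n_j-2g$. The inequalities just stated
give
\begin{equation}\label{eq:compat}
q_i(C_j)+n_{j-1}-2g\leq x^{j-1}_i,\qquad x^m_i\geq\lambda_i-i.
\end{equation}

Since $L$ is defined over $K$, uniqueness of the extension and Lemma
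\ref{lem:model}(3) show that $M_{C_j}$ is invariant under the covering
group. Any two flags have a common adapted basis, so $V_{C_j}$ has a
basis with distinct orders at $P_j$ and distinct orders at $Q_j$. By
Lemma \ref{lem:component}, every element of this basis, with at most one
exception, satisfies
$$\ord_{P_j}+n_j\leq(d-\ord_{Q_j})+n_{j-1}.$$
For the exception, the left side exceeds the right side by exactly
$\nu_j$. Let $G_j(t)=\#\{i:x^j_i\geq t\}$. Together with
\eqref{eq:compat}, we obtain
$$G_j\leq G_{j-1}+1_{I_j}$$
for some set $I_j$ of $\nu_j$ consecutive integers.

Define the partition $\kappa^j$ by $\kappa^j_i=\max(0,x^j_i+i)$ for
$1\leq i\leq g$. By \eqref{eq:H} we have
$H_{\kappa^j}=\max(G_j-G_0,0)$. Hence
$H_{\kappa^j}\leq H_{\kappa^{j-1}}+1_{I_j}$, and
$\lambda\subseteq\kappa^m$ by \eqref{eq:compat}.
\end{proof}

\subsection{Construction of the curves}

\begin{proof}[Proof of Theorem \ref{thm:arithmetic} for number fields]
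Choose an elliptic curve $E$ over $\QQ$ with a point $\eta$ of infinite
order, and extend these and the sections $h_i$ over some ring $\ZZ[1/n]$.
All but finitely many primes $p$ are prime to $n$, greater than $g$,
unramified in $K$, and such that $\eta$ has order greater than $2g^2$
modulo $p$. The sequences $(g)$ and $\nu(\ell)$ form a finite set, since
$\nu(\ell)=(1,\dots,1)$ for $\ell>g$. Assign to each sequence $\nu$ in
this set a different prime $p_\nu$ as above. Choose the $a_i$ to be
products of powers of these primes, so that $a$ has type $\nu$ at
$p_\nu$. Let $C$ be the curve $C_a$ over $K$. It is smooth of genus $g$,
by Theorem \ref{thm:local}.

Because $C$ has a rational point, every point of its Picard scheme is
represented by a line bundle over its residue field. Apply Theorem
\ref{thm:local} at a place of $K$ over $p_{(g)}$. By Proposition
\ref{prop:admissible}, $W^{(2,2)}(C)(K)$ is empty. The rectangle of any
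nontrivial $(r,d)$ contains $(2,2)$, so this proves the first assertion.

Now fix a partition $\lambda$ and a prime $\ell$. Suppose that $\ell$
does not divide $\ind W^\lambda(C)$, so that there is a closed point $L$
of degree prime to $\ell$. Fix a place of $K$ over $p_{\nu(\ell)}$. The
local degrees above it in the residue field of $L$ add up to the degree
of $L$, so one of them is prime to $\ell$. At that place $a$ still has
type $\nu(\ell)$. By Theorem \ref{thm:local} and Proposition
\ref{prop:admissible}, we get
$\lambda\subseteq\lambda(L)\subseteq\mu$ for some partition $\mu$ of $g$
with $\ell\nmid f^\mu$. Thus $\ell\nmid N_g(\lambda)$. Conversely, the
index divides $N_g(\lambda)$ by Proposition \ref{prop:existence}. So the
two numbers have the same prime divisors.
\end{proof}

For a local field the residue field may be too small for Theorem
\ref{thm:local}, and we use Frobenius in place of inertia. The
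finite-field fact involved is the standard example of a scattered
subspace \cite{b-l}.

\begin{proof}[Proof of Theorem \ref{thm:arithmetic} for local fields]
Let $\FF_q$ be the residue field of $K$, and let $A/K$ be unramified of
degree $g$. Choose $\alpha\in\cO_A$ whose reduction $\bar\alpha$
generates $\FF_{q^g}$ over $\FF_q$. Choose $\beta\in\cO_A$ with reduction
$\bar\alpha^q$ that is not conjugate to $\alpha$. Let $C_0$ be obtained
from $\PP^1_K$ by gluing $\sigma\alpha$ to $\sigma\beta$ for each
automorphism $\sigma$ of $A/K$. Pointed at $\infty$, this is an
irreducible stable curve of genus $g$ whose $g$ nodes are conjugate.

We claim that $W^{(2,2)}(C_0)(K)=\emptyset$. A point of this set is a
torsion-free rank one sheaf $L$ over $K$ with $\chi(L)=0$ and
$h^0(L)\geq2$. If $L$ fails to be locally free at one node, it fails at
all of them. It is then the pushforward of $\cO(-1)$ and has no sections.
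So $L$ is a line bundle, and its sections are the polynomials $f\in K[z]$
of degree less than $g$ with $f(\beta)=cf(\alpha)$, for a fixed
$c\in A^\times$. Choose two sections $f_1,f_2\in\cO_K[z]$ with linearly
independent reductions. The elements $u_i=\bar f_i(\bar\alpha)$ are then
linearly independent over $\FF_q$. On the other hand, reducing the
equation $f_1(\alpha)f_2(\beta)=f_2(\alpha)f_1(\beta)$ gives
$u_1u_2^q=u_2u_1^q$, so that $u_1/u_2\in\FF_q$. This contradiction proves
the claim.

Let $H$ be the Hilbert scheme of pluricanonically embedded, geometrically
irreducible stable pointed curves of genus $g$ over $K$. It is smooth,
smooth curves are dense in it, and $C_0$ defines a point $b_0\in H(K)$.
The relative locus $W^{(2,2)}$ is projective over $H$. As $K$ is locally
compact, the image of its $K$-points is closed in $H(K)$. By the claim,
this image misses an analytic neighborhood of $b_0$. Such a neighborhood
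is Zariski dense in the component of $H$ containing $b_0$, so it contains
a smooth curve. That curve has the required property.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pencils}]
Take the curve of Theorem \ref{thm:arithmetic} with $K=\QQ$. It has no
$\fg^1_d$ over $\QQ$ with $d<g$, which gives (1). In (2), the map defines
an $L$-point of $W^1_d(C)$, so $[L:\QQ]$ is divisible by every prime
factor of $N(g,1,d)$. In particular $N(g,1,d)\neq0$, so $d>g/2$. The
quotient in (2) is then the product of the primes $\ell$ having a power
$\ell^k$ with $d<\ell^k\leq g$. We must show that each such $\ell$
divides $N(g,1,d)$.

Let $\mu$ be a partition of $g$ containing the $2\times(g-d+1)$
rectangle, and suppose that $\ell\nmid f^\mu$. By Macdonald's criterion,
a rim hook of size $\ell^k$ can be removed from $\mu$. This removes at
most one box of each content, and the rectangle has two boxes of each of
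$g-d$ contents. Hence $g-\ell^k\geq g-d$, contrary to $\ell^k>d$.
\end{proof}

\begin{rem}
For gonality alone, the type $(g)$ suffices and the equation is very
simple. Let $\eta\in E(\QQ)$ have infinite order, and let $h$ be a
rational function on $E$ over $\QQ$ with divisor
$g(\eta)-(g\eta)-(g-1)(0)$. For all but finitely many primes $p$, the
cover $y^g=p\,h$ has genus $g$, two rational branch points, and gonality
$g$ over $\QQ$ and over $\QQ_p$.
\end{rem}

\begin{rem}
Two finer questions are not answered here. First, over a number field we
realize the prime divisors of $N(g,r,d)$ but not their multiplicities.
Second, Theorem \ref{thm:index} gives the greatest common divisor of the
degrees of closed points on the generic $W^r_d$, but not their minimum.
By Proposition \ref{prop:existence} and the finiteness of the loci
$W^\mu$ with $|\mu|=g$ on the generic curve, that minimum is at most the
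smallest $f^\mu$ with $\mu$ containing the rectangle. It would be
interesting to know whether equality holds.
\end{rem}

\end{document}
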